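\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title{Monopole invariants of surfaces in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
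\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Kool, Manschot and Thomas defined $PU(r)$ monopole invariants of an algebraic surface for one spinor, in the absence of strictly semistable objects, and computed the monopole contribution for $r=2$. For surfaces with $p_g>0$ we remove all three restrictions. We define the invariants for any rank, any number $N$ of spinors and any Chern classes, and give a formula for them in which no stability condition appears. We also locate their poles and bound the orders independently of $c_2$. It follows that the partition function is a Laurent polynomial in the whole asymptotically free range $N<2r$.
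\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monopoles}
Let $S$ be a smooth connected complex projective surface with canonical bundle $K$ and an ample line bundle $H$. Fix line bundles $L_1,\dots,L_N$ with $N\geq0$, and a \emph{type} $\gamma=(r,L,c_2)$, where $r\geq1$ and $L$ is a line bundle. We write $P(G)$ for the Hilbert polynomial of a sheaf $G$, and $p_G=P(G)/\rk G$.

\begin{definition}
A \emph{monopole} of type $\gamma$ is a torsion-free sheaf $E$ of rank $r$ and second Chern class $c_2$, with an isomorphism $\epsilon\colon L\to\det E$ and maps
\[\alpha_i\colon L_i\to E\,,\qquad \beta_i\colon E\to L_i\otimes K\,,\qquad i=1,\dots,N\,,\]
such that the trace-free part of $\sum_i\alpha_i\beta_i\colon E\to E\otimes K$ vanishes.

Put $\im\alpha=\sum\im\alpha_i$ and $\ker\beta=\bigcap\ker\beta_i$. A \emph{test pair} consists of saturated subsheaves $0\neq G\subset F\subsetneq E$ with $G\subset\ker\beta$ and $\im\alpha\subset F$. The monopole is \emph{semistable} if $p_G\leq p_{E/F}$ for all test pairs, and \emph{stable} if the inequalities are strict.
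\end{definition}

For $N=0$ this is Gieseker stability. For $N=1$ and $L_1=\O_S$ it is the definition of Kool, Manschot and Thomas \cite{KMT}. When semistability implies stability, they construct a virtual class on the compact moduli stack, and propose its integrals as the partition function of twisted $SU(r)$ gauge theory with one fundamental hypermultiplet. They evaluate the monopole contribution in rank two. Among the problems listed in their introduction are the calculation in higher rank, the extension to several spinors, and the extension to the strictly semistable case. We treat these three problems together, for $p_g(S)>0$.

To deal with strictly semistable monopoles we add a full flag of sections, as Mochizuki \cite{Moc} does for pairs. Take $m\gg0$, put $\nu=\chi(E(m))$, and choose integers $a_1>\dots>a_\nu>a_{\nu+1}=0$. We require them to be \emph{generic}: $\sum a_kw_k\neq0$ for every non-zero $w\in\ZZ^\nu$ with all $|w_k|\leq r$. Given a full flag $V_1\subset\dots\subset V_\nu=H^0(E(m))$ and a subsheaf $G\subset E$, set
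\[a(G)=\sum_k(a_k-a_{k+1})\dim\big(V_k\cap H^0(G(m))\big)\,,\qquad \tilde P(G)=P(G)+\eta\,a(G)\,,\]
where $\eta$ is a positive infinitesimal. Put $\tilde P(E/F)=\tilde P(E)-\tilde P(F)$ and $\tilde p=\tilde P/\rk$. A flagged monopole is \emph{stable} if $\tilde p_G<\tilde p_{E/F}$ for all test pairs. We write
\[\P=\P_\gamma(H,m,a)\]
for the stack of stable flagged monopoles.

\subsection{Monopole invariants}
We will see that $\P$ is an open Deligne--Mumford substack of a $(-2)$-shifted cotangent bundle, and so has a canonically oriented obstruction theory of the kind used by Oh and Thomas \cite{OT}. The torus $T=(\CC^*)^N$ acts on $\P$ by scaling the $L_i$. Let $\t_i$ be its standard characters, normalised so that the universal maps $L_i\otimes\t_i\to E$ are equivariant, and let $t_i=c_1(\t_i)$.

A \emph{descendent} $\Phi(E)$ is a polynomial with rational coefficients in the slant products $\ch_k(E)/\xi$, for $\xi\in H_*(S,\QQ)$. Its degree is half its cohomological degree. Let $T_\fl$ be the tangent bundle along the flags. We define
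\begin{equation}\label{EqDef}
Z_\gamma(\Phi)=\frac1{\nu!}\int_{[\P^T]^\vir}\frac{e(T_\fl)\,\Phi(E)}{\sqrt e\,(N^\vir)}\ \in\ \QQ(t_1,\dots,t_N)\,.
\end{equation}
For $p_g(S)>0$ the components of $\P^T$ with non-zero virtual class will turn out to be proper, so the integral makes sense. If $\Phi$ is homogeneous, then $Z_\gamma(\Phi)$ is homogeneous of degree $\deg\Phi-\vd$, where
\begin{equation}\label{EqVd}
\vd=\chi(\O_S)-\chi(E,E)+\sum_i\chi(L_i,E)=(2r-N)\,c_2+\text{constant}\,.
\end{equation}

For $N=0$ we denote \eqref{EqDef} by $\int_{[M_\gamma]}\Phi$. Without strictly semistable sheaves, this is the usual virtual integral over the stack of stable sheaves with trivialised $\det E\otimes L^{-1}$, which is a $\mu_r$-gerbe over the Gieseker moduli space. For $r=1$ it is the integral over the Hilbert scheme $S^{[c_2]}$.

\subsection{The fixed locus}\label{SecIntroFixed}
A $T$-fixed monopole splits into weight spaces
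\[E=E_0\oplus\bigoplus_{i\in I}E_i\,,\qquad I\subset\{1,\dots,N\}\,,\]
where $E_i$ carries exactly one of the fields $\alpha_i,\beta_i$ and $E_0$ carries none. Stability decides which of $\alpha_i,\beta_i$ occurs. The contribution will not depend on this choice, and we now write it down.

For $d\in H^2(S,\ZZ)$, let $S_d$ be the Hilbert scheme of divisors of class $d$, and let $\SW(d)$ be the degree of its virtual class \cite{DKO}. This is the Seiberg--Witten invariant \cite{CK}. Let $|I|<r$. For $i\in I$ choose an integer $n_i\geq0$, a class $d_i$ with $\SW(d_i)\neq0$, and a line bundle $M_i$ of class $d_i$. Let $\mathcal I_i$ be the universal ideal sheaf over $S^{[n_i]}$, and put
\[\EE=\mathcal E_0\otimes\t_0\ \oplus\ \bigoplus_{i\in I}L_i\otimes M_i\otimes\mathcal I_i\otimes\t_i\,,\qquad c_1(\t_0)=t_0^I=-\frac{\sum_{i\in I}t_i}{r-|I|}\,.\]
Here $\mathcal E_0$ is the universal sheaf of the type $\gamma_0$ for which $\EE$ has type $\gamma$. With $\pi$ the projection along $S$, let
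\[\mathsf N=\Big(\sum_{j=1}^N R\Hom_\pi(L_j\otimes\t_j,\EE)-R\Hom_\pi(\EE,\EE)\Big)^\mov\]
and define
\begin{equation}\label{EqZI}
Z^I_\gamma(\Phi)=\sum_{(d_i,n_i)_{i\in I}}\ \prod_{i\in I}\SW(d_i)\int_{[M_{\gamma_0}]\times\prod_iS^{[n_i]}}\frac{\Phi(\EE)\,\prod_i c_{n_i}\big(M_i^{[n_i]}\big)}{e(\mathsf N)}\,.
\end{equation}
The sum is finite. Indeed, only finitely many $\SW(d)$ are non-zero, and Bogomolov's inequality for $\gamma_0$ bounds the $n_i$.

\subsection{Results}
From now on $p_g(S)>0$. There is no assumption on $b_1(S)$.

\begin{result}\label{ResultA}
For all $r$, $N$ and $\gamma$, the function $Z_\gamma(\Phi)$ is independent of $m\gg0$, of the generic weights $a$, and of the polarisation $H$. For $N=1$ and $L_1=\O_S$, if there are no strictly semistable monopoles, it is the invariant of \cite{KMT}, up to the choice of orientation and the sign of $t_1$.
\end{result}

\begin{result}\label{ResultB}
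We have
\[Z_\gamma(\Phi)=\sum_{I\subset\{1,\dots,N\},\ |I|<r}Z^I_\gamma(\Phi)\,.\]
\end{result}

The integrals over $[M_{\gamma_0}]$ can be eliminated by the recursion \eqref{EqRecursion} below. So $Z_\gamma(\Phi)$ is an explicit finite sum of products of $r-1$ Seiberg--Witten invariants with tautological integrals over products of $r$ Hilbert schemes of points.

The individual terms $Z^I_\gamma$ have poles along many hyperplanes, and their orders grow with $c_2$. Most of these poles cancel. For $B\subset\{1,\dots,N\}$ write $t_B=\sum_{i\in B}t_i$ and $L_B=\bigotimes_{i\in B}L_i$, and set
\[\mathsf d=\prod_{i\neq j}(t_i-t_j)^{h^0(L_i^{-1}L_jK)}\prod_{|B|=r}t_B^{\,h^0(LL_B^{-1})+h^0(L^{-1}L_BK^r)}\,.\]
This polynomial does not depend on $c_2$. Its factors correspond to the mesons $\beta_j\alpha_i$ and to the baryons $\bigwedge_B\alpha_i$ and $\bigwedge_B\beta_i$.

\begin{result}\label{ResultC}
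Let $r\geq2$. Then $\mathsf d\cdot Z_\gamma(\Phi)$ is a polynomial in $t_1,\dots,t_N$. In particular $Z_\gamma(\Phi)=0$ if $\vd>\deg\Phi+\deg\mathsf d$, and for $N<2r$ the series
\[\sum_{c_2\in\ZZ}Z_{(r,L,c_2)}(\Phi)\,q^{c_2}\]
is a Laurent polynomial in $q$.
\end{result}

\begin{remark}
The term $Z^\emptyset_\gamma(1)$ is the equivariant virtual Segre integral of $\bigoplus_iR\Hom_\pi(L_i\otimes\t_i,E)$ over $[M_\gamma]$. For $N<2r$ and all but finitely many $c_2$, Theorem~\ref{ResultC} identifies it with $-\sum_{I\neq\emptyset}Z^I_\gamma(1)$.
\end{remark}

\subsection{Earlier work}
Suppose that $N=1$ and that there are no strictly semistable objects. Then Theorem~\ref{ResultC} is due to \cite{KMT}, and so is Theorem~\ref{ResultB} for $r=2$ (their Theorem~11.1 and Proposition~12.6). We rely on their construction of the moduli space with one spinor.

Invariants of semistable sheaves, their independence of the polarisation when $p_g>0$, and their reduction to lower rank go back to Mochizuki \cite{Moc}; see also Joyce \cite{Joy}. We claim no novelty for the case $N=0$, and derive it only to have it in our normalisation. Abelian monopoles with several spinors were studied by Bryan and Wentworth \cite{BW}, and equivariantly by Dedushenko, Gukov and Putrov \cite{DGP}.

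Cosections built from a two-form are applied to fixed loci in Vafa--Witten theory by Thomas \cite{Tho}. Laarakker \cite{Laa} uses them to discard the stability condition on vertical Joyce--Song pairs, and then integrates out the section. Sections~\ref{SecCosections} and \ref{SecIntegrals} use the same technique, together with the duality of nested Hilbert schemes of Gholampour and Thomas \cite{GT}.

We do not treat surfaces with $p_g=0$ or the $K$-theoretic invariants, and we do not evaluate the integrals over Hilbert schemes in closed form.

\section{The stack of flagged monopoles}

The function $a(G)$ increases with $G$ and is upper semicontinuous on Quot schemes. Hence, if a test pair specialises to a pair of subsheaves and we saturate these, we get a test pair for which $\tilde p_G-\tilde p_{E/F}$ is at least as large. The same holds for $p$.

\begin{lemma}\label{LemBounded}
The sheaves underlying semistable monopoles of type $\gamma$ form a bounded family. Semistability of monopoles and stability of flagged monopoles are open conditions.
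\end{lemma}
\begin{proof}
Suppose that $E$ is not slope semistable. Let $G$ and $F$ be the first and the last proper non-zero step of its slope Harder--Narasimhan filtration. As $\mu(G)>\mu(E/F)$, they cannot form a test pair. So for some $i$ we have $\beta_i|_G\neq0$, or $L_i\to E/F$ is non-zero. Thus $\mu_{\max}(E)\leq\deg(L_i\otimes K)$ or $\mu_{\min}(E)\geq\deg L_i$. Since the rank and degree are fixed, $\mu_{\max}(E)$ is bounded in both cases, and boundedness follows from \cite[Theorem 3.3.7]{HL}.

A test pair with $p_G\geq p_{E/F}$ has $\mu(G)\geq\mu_{\min}(E)$ and $\mu(E/F)\leq\mu_{\max}(E)$. In a family of finite type such pairs are bounded by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. Openness now follows from the properness of Quot schemes and the observation above.
\end{proof}

We always take $m$ so large that $E(m)$ is globally generated without higher cohomology for every semistable monopole of type $\gamma$.

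\begin{lemma}\label{LemGraded}
Let a torus act on $E$, preserving $\im\alpha$, $\ker\beta$ and the flag. Then stability can be checked on invariant test pairs. The same holds for semistability of unflagged monopoles.
\end{lemma}
\begin{proof}
Apply Borel's fixed point theorem to the orbit closure of a destabilising pair in the product of two Quot schemes, and saturate the resulting invariant subsheaves.
\end{proof}

Call a decreasing $\ZZ$-filtration $E^\bullet$ by saturated subsheaves \emph{admissible} if
\[\textstyle\sum_w w\rk\gr^wE=0\,,\qquad \im\alpha\subset E^{\geq0}\,,\qquad E^{\geq1}\subset\ker\beta\,.\]
By the Rees construction these are the maps from $[\mathbb A^1/\CC^*]$ to the stack of monopoles, and $\gr E$ is again a monopole. For $\phi\in\{P,a,\tilde P\}$ put $\phi(E^\bullet)=\sum_ww\,(\phi(E^{\geq w})-\phi(E^{\geq w+1}))$.

Suppose that the filtration is non-trivial. Let $G$ run over the non-zero $E^{\geq w}$ with $w\geq1$, and $F$ over the $E^{\geq w}\neq E$ with $w\leq0$, both with repetitions. Each $(G,F)$ is a test pair. The sums $\sum\rk G$ and $\sum\rk E/F$ have a common value $\rho$, and
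\begin{equation}\label{EqPairs}
\phi(E^\bullet)=\frac1\rho\sum_{G,F}\rk G\cdot\rk E/F\cdot\Big(\frac{\phi(G)}{\rk G}-\frac{\phi(E)-\phi(F)}{\rk E/F}\Big)\,.
\end{equation}
Conversely, a test pair defines an admissible filtration, with weights $\rk E/F$, $0$ and $-\rk G$ on $G$, $F/G$ and $E/F$. So semistability means $P(E^\bullet)\leq0$ for all admissible filtrations, and stability of a flagged monopole means $\tilde P(E^\bullet)<0$ for all non-trivial ones.

\begin{lemma}\label{LemDM}
A stable flagged monopole has finitely many automorphisms.
\end{lemma}
\begin{proof}
Otherwise the automorphism group contains $\CC^*$ or $\mathbb G_a$. A subgroup $\CC^*$ gives two opposite admissible filtrations. Their values of $\tilde P$ add up to zero, which contradicts stability.

A subgroup $\mathbb G_a$ gives a nilpotent endomorphism $f\neq0$ that preserves the flag and satisfies $f\alpha_i=0=\beta_if$. Replacing $f$ by a power, assume $f^2=0$. Let $F=\ker f$ and let $G$ be the saturation of $\im f$. This is a test pair. The map $f$ embeds $E/F$ in $G$, and $V_k/(V_k\cap H^0(F(m)))$ in $V_k\cap H^0(G(m))$. So $\tilde p_G\geq\tilde p_{E/F}$, again a contradiction.
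\end{proof}

\begin{proposition}\label{PropProper}
If $N=1$, $L_1=\O_S$ and $r\geq2$, then $\P$ is a proper Deligne--Mumford stack with projective coarse space. The same holds for $N=0$, also when $L$ is replaced by a family of line bundles over a projective base.
\end{proposition}
\begin{proof}
In these cases the stack $\mathfrak M^{ss}$ of semistable monopoles has a projective good moduli space. For $N=1$ this is \cite[Theorem 3.3]{KMT}, and for $N=0$ it comes from the Gieseker moduli space. \'Etale locally on its good moduli space, $\mathfrak M^{ss}$ is the quotient of an affine scheme by a reductive group \cite{AHR}. We may therefore apply geometric invariant theory to the flag bundle over $\mathfrak M^{ss}$, with the relatively ample line bundle $\bigotimes_k(V_k/V_{k-1})^{-a_k}$. The semistable locus has a projective good moduli space. By the Hilbert--Mumford criterion, it is defined by the inequalities $a(E^\bullet)\leq0$ for all admissible $E^\bullet$ with $\gr E$ semistable.

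We claim that $\gr E$ is semistable exactly when $P(E^\bullet)=0$. If it is semistable, then testing against its grading and the opposite grading gives $P(E^\bullet)=0$. Conversely, suppose that $P(E^\bullet)=0$ and that $\gr E$ is not semistable. By Lemma~\ref{LemGraded} it has a graded destabilising test pair, with weights $w'$ say. Refine $E^\bullet$ by this pair, and give the pieces the weights $kw+w'$ with $k\gg0$. This filtration of $E$ is admissible and has positive $P$, which is impossible.

By the claim and \eqref{EqPairs}, the Hilbert--Mumford inequalities reduce to
\[\rk(E/F)\,a(G)-\rk(G)\,(a(E)-a(F))\leq0\]
for the test pairs with $p_G=p_{E/F}$. The left hand side is $\sum a_kw_k$ with $w_k\in\{\rk E/F,0,-\rk G\}$. Here $w\neq0$, because $G$ is a summand of a semistable monopole and so $H^0(G(m))\neq0$. By genericity the inequalities are strict, so the semistable locus is $\P$. Its stabilisers are finite by Lemma~\ref{LemDM}, so it is proper over its good moduli space.
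\end{proof}

\section{The virtual class}

Let $\mathfrak N$ be the derived stack of pairs $(E,\epsilon)$ of type $\gamma$, with $E(m)$ globally generated and without higher cohomology. Its tangent complex is $R\Hom_\pi(E,E)_0[1]$. Let $\mathfrak X\to\mathfrak N$ parametrise the flag and the maps $\alpha_i$. In $K$-theory
\begin{equation}\label{EqTangent}
\TT_{\mathfrak X}=T_\fl+\sum_iR\Hom_\pi(L_i\otimes\t_i,E)-R\Hom_\pi(E,E)_0\,.
\end{equation}
By Serre duality, $H^2(\TT_{\mathfrak X})^*$ is the kernel of
\[\bigoplus_i\Hom(E,L_i\otimes K)\to\Hom(E,E\otimes K)_0\,,\qquad(\beta_i)\mapsto\big(\textstyle\sum\alpha_i\beta_i\big)_0\,.\]
So, as in \cite[Section 6]{KMT}, $\P$ is an open substack of the truncation of $T^*[-2]\mathfrak X$. The latter is $(-2)$-shifted symplectic \cite{Cal}, and $T$ preserves the symplectic form.

We use the following facts from \cite[Sections 2, 7 and 8]{OT}; see \cite{Par} for Deligne--Mumford stacks.
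\begin{enumerate}[i)]
\item If a self-dual complex is an extension of complexes $\mathsf P$ and $\mathsf P^\vee[-2]$, with the subcomplex isotropic, then $\mathsf P$ determines an orientation. This is compatible with direct sums. Exchanging a piece $W$ of $\mathsf P$ for $W^\vee[-2]$ multiplies the orientation by $(-1)^{\rk W}$.
\item If $\mathsf P$ has no $T$-fixed part, then the square root Euler class for this orientation is $e(\mathsf P)$.
\item If the obstruction theory reduces to a perfect obstruction theory, whose virtual tangent bundle is a Lagrangian subcomplex $\mathsf P$, then the Oh--Thomas class for this orientation is the Behrend--Fantechi class.
\item The equivariant Oh--Thomas class of a separated space is the push-forward of the class of the fixed locus divided by $\sqrt e\,(N^\vir)$.
\end{enumerate}
We orient $\P$ by $\mathsf P=\TT_{\mathfrak X}$, and the fixed locus and its normal complex by the fixed and moving parts of $\TT_{\mathfrak X}$. Then
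\begin{equation}\label{EqSqrt}
\sqrt e\,(N^\vir)=e(\TT_{\mathfrak X}^\mov)\,.
\end{equation}

\begin{lemma}\label{LemLagrangian}
Let $W$ be a perfect complex on a derived stack $\mathfrak Y$, and let $\F$ be an open Deligne--Mumford substack of $T^*[-2]\Tot(W)$, oriented by $\TT_{\Tot(W)}$. Suppose that over $\F$ the stack $\Tot(W^\vee[-2])$ is quasi-smooth, and that its natural map to $\F$ is an isomorphism on truncations. Then $[\F]^\vir$ is $(-1)^{\rk W}$ times the Behrend--Fantechi class of $\Tot(W^\vee[-2])$.
\end{lemma}
\begin{proof}
The stack $\Tot(W^\vee[-2])$ is the shifted conormal bundle of the zero section of $\Tot(W)$, so it is Lagrangian \cite{Cal}. Thus iii) applies to its tangent complex. This complex is obtained from $\TT_{\Tot(W)}$ by exchanging $W$ for $W^\vee[-2]$, and i) gives the sign.
\end{proof}

\section{Stability on the fixed locus}

After passing to a finite cover of $T$, a fixed point of $\P$ is a stable flagged monopole with a grading by rational characters of $T$. The determinant has weight zero, the flag is graded, and $\alpha_i,\beta_i$ involve only the summand $E_i$ of weight $t_i$.

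Let $I$ be the set of $i$ with $(\alpha_i,\beta_i)\neq0$, and let $E_0$ be the sum of the weight spaces other than the $E_i$ with $i\in I$. Write $r_i=\rk E_i$. We have $E_0\neq0$, since otherwise $\det E$ would have weight $\sum r_it_i\neq0$. If $E_0$ contained two weight spaces, then scaling them in opposite directions would contradict Lemma~\ref{LemDM}. So $E_0$ has the single weight $-\sum_Ir_it_i/r_0$, which differs from every $t_j$.

In any graded family $\sum\alpha_i\beta_i$ is a scalar, and it vanishes on $E_0$. Therefore
\begin{equation}\label{EqAlphaBeta}
\alpha_i\beta_i=0\qquad\text{for all }i\,.
\end{equation}
If $\alpha_i$ is non-zero on every fibre, then it is a split injection locally on a fibrewise dense open set, and \eqref{EqAlphaBeta} forces $\beta_i=0$. If $\beta_i$ is non-zero on every fibre, then it is surjective on such a set, and $\alpha_i=0$. In both cases we use that a section of a flat family of torsion-free sheaves is zero if it vanishes on a fibrewise dense open set. Hence $I=I^+\sqcup I^-$, with $\beta_i=0$ for $i\in I^+$ and $\alpha_i=0$ for $i\in I^-$, and these equations hold scheme-theoretically.

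A graded flag is the same as a partition of $\{1,\dots,\nu\}$ into subsets $\Sigma_i$ of size $\nu_i=\chi(E_i(m))$, for $i\in I\cup\{0\}$, together with a full flag in each $H^0(E_i(m))$. We give the $i$-th flag the weights $(a_k)_{k\in\Sigma_i}$, which are again generic. Then $\tilde P$ is additive on graded subsheaves. Fixing $I^\pm$, the ranks and Chern classes of the $E_i$, and the partition $\Sigma$ defines an open and closed substack $\F\subset\P^T$. We call it a \emph{component}.

\begin{proposition}\label{PropStability}
A graded flagged monopole of this shape is stable if and only if
\begin{enumerate}[a)]
\item $E_0$ is a stable flagged sheaf;
\item $\tilde p_G<\tilde p_{E_0}$ for all $i\in I$ and all saturated $0\neq G\subset E_i\cap\ker\beta_i$;
\item $\tilde p_{E_0}<\tilde p_{E_i/F}$ for all $i\in I$ and all saturated $F\subsetneq E_i$ containing $\im\alpha_i$.
\end{enumerate}
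\end{proposition}
\begin{proof}
Write $E'=\bigoplus_IE_i$. Condition a) follows from the test pairs $(G,G\oplus E')$ with $G\subsetneq E_0$. Condition b) follows from the pairs $(G,E')$, and c) from the pairs $(E_0,\ker(E\to E_i/F))$.

Conversely, by Lemma~\ref{LemGraded} it is enough to consider a graded test pair $(G,F)$. Applying the three conditions to its summands gives $\tilde p_G\leq\tilde p_{E_0}\leq\tilde p_{E/F}$. The first inequality is strict unless $G=E_0$, and the second is strict unless $F=E'$. These cannot both occur, since $G\subset F$.
\end{proof}

\begin{corollary}\label{CorDichotomy}
If $r_i=1$, then b) and c) for the index $i$ say only that
\[\tilde p_{E_i}<\tilde p_{E_0}\ \text{ if }i\in I^+\,,\qquad \tilde p_{E_i}>\tilde p_{E_0}\ \text{ if }i\in I^-\,.\]
For given Chern classes and a given partition $\Sigma$, exactly one of these two inequalities holds.
\end{corollary}
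\begin{proof}
The saturated subsheaves of $E_i$ are $0$ and $E_i$. Equality is excluded because $r_0\sum_{\Sigma_i}a_k\neq\sum_{\Sigma_0}a_k$.
\end{proof}

\section{Cosections}\label{SecCosections}

Let $\mathfrak Y_i^+$ be the derived stack of torsion-free sheaves $A$ with a non-zero map $\alpha\colon L_i\to A$. Let $\mathfrak Y_i^-$ be that of torsion-free sheaves $A$ with a non-zero map $\beta\colon A\to L_i\otimes K$. The determinant of $A$ is not fixed. For $\mathfrak Y_i^+$ we have an exact sequence
\begin{equation}\label{EqOb}
H^1(\TT)\to\Ext^2(A,A)\to\Ext^2(L_i,A)\to H^2(\TT)\to0\,.
\end{equation}
The middle arrow is Serre dual to the injective map
\[\Hom(A,L_i\otimes K)\to\Hom(A,A\otimes K)\,,\qquad\beta'\mapsto\alpha\beta'\,.\]
For $\mathfrak Y_i^-$ the third term of \eqref{EqOb} is $\Ext^2(A,L_i\otimes K)$, and the dual map is the injection $\alpha'\mapsto\alpha'\beta$. So both stacks are quasi-smooth.

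Fix $0\neq\theta\in H^0(K)$. On both stacks we have the cosection
\[\sigma\colon H^1(\TT)\to\Ext^2(A,A)\xrightarrow{\ \mathrm{tr}\ }H^2(\O_S)\xrightarrow{\ \theta\ }\CC\,.\]
By \eqref{EqOb} and Serre duality, $\sigma$ vanishes at a point precisely when
\begin{equation}\label{EqDegenerate}
\theta\cdot\mathrm{id}_A=\alpha\beta'\ \text{ for some }\beta'\,,\qquad\text{respectively}\qquad\theta\cdot\mathrm{id}_A=\alpha'\beta\ \text{ for some }\alpha'\,.
\end{equation}

\begin{proposition}\label{PropVanishing}
The class of a component $\F$ is $\prod_{i\in I^-}(-1)^{\chi(L_i,E_i)}$ times the Behrend--Fantechi class of a derived structure on $\F$ which is quasi-smooth over $\prod_{i\in I}\mathfrak Y_i^\pm$. It vanishes unless $r_i=1$ for all $i\in I$.
\end{proposition}
\begin{proof}
The component is open in the shifted cotangent bundle of the stack of graded points of $\mathfrak X$. That stack is the total space of
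\[W=\bigoplus_{i\in I^-}R\Hom_\pi(L_i,E_i)\]
over the stack $\mathfrak Y$ of the remaining data. The stack $\Tot(W^\vee[-2])$ parametrises the sheaves, $\epsilon$, the flags, the $\alpha_i$ with $i\in I^+$, and the $\beta_i$ with $i\in I^-$. By the discussion after \eqref{EqAlphaBeta}, its stable part has truncation $\F$.

This stable part maps to $\prod\mathfrak Y_i^\pm$. The relative tangent complex is built from $R\Hom_\pi(E_0,E_0)_0[1]$ and the tangent bundles of the flags, so the map is quasi-smooth. Lemma~\ref{LemLagrangian} now gives the first statement.

It also follows that the obstruction sheaf of $\F$ surjects onto the pull-back of that of each $\mathfrak Y_i^\pm$. The right hand sides of \eqref{EqDegenerate} have rank at most one. So if $r_i\geq2$, then $\sigma$ gives a surjective cosection on $\F$, and the virtual class vanishes by \cite{KL}.
\end{proof}

In rank one, write $A=L_i\otimes M\otimes I_Z$ with $c_1(M)=d$ and $Z\in S^{[n]}$. The corresponding parts of $\mathfrak Y_i^\pm$ are the projective schemes
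\[Y^+_{d,n}=\{Z\subset D\}\subset S^{[n]}\times S_d\,,\qquad Y^-_{d,n}=S^{[n]}\times S_{K-d}\,.\]
The universal line bundle $\mathcal M$ is $\O(\mathcal D)$ in the first case and $K(-\mathcal D)$ in the second, where $\mathcal D$ is the universal divisor. The following is a case of the duality in \cite{GT}.

\begin{lemma}\label{LemDuality}
The classes $[Y^\pm_{d,n}]^\vir$ vanish for $d$ outside a finite set. For $d$ in this set, each of
\[[Y^+_{d,n}]^\vir\qquad\text{and}\qquad(-1)^{\chi(L_i,A)}[Y^-_{d,n}]^\vir\]
pushes forward to a class of the form $c_n(\mathcal M^{[n]})\cap([S^{[n]}]\times z)$. Here $z$ is a zero-cycle of degree $\SW(d)$ on $S_d$ or $S_{K-d}$ respectively.
\end{lemma}
\begin{proof}
First take $n=0$. By \eqref{EqDegenerate}, the cosection on $S_d$ vanishes only at the divisors contained in the zero divisor of $\theta$. There are finitely many of these. By \cite{KL}, the class $[S_d]^\vir$ is supported on them. So it vanishes for all but finitely many $d$, and whenever the virtual dimension $d(d-K)/2$ is non-zero.

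The derived stack of rank one torsion-free sheaves is the product of $S^{[n]}$ and the derived Picard stack. We have exact triangles
\begin{gather*}
R\Gamma(M\otimes I_Z)\to R\Gamma(M)\to H^0(M|_Z)\,,\\
R\Hom(M,K)\to R\Hom(M\otimes I_Z,K)\to H^0(M|_Z)^*[-1]\,.
\end{gather*}
By the first, $Y^+_{d,n}$ is the derived zero locus of a section of $\mathcal M^{[n]}$ on $S^{[n]}\times S_d$. This proves the claims for $Y^+$, with $z=[S_d]^\vir$. By the second,
\[[Y^-_{d,n}]^\vir=(-1)^nc_n(\mathcal M^{[n]})\cap\big([S^{[n]}]\times[S_{K-d}]^\vir\big)\,.\]
If this is non-zero, then $d(d-K)=0$, so $\chi(L_i,A)=\chi(\O_S)-n$. It remains to use Seiberg--Witten duality \cite{DKO,CK,GT}, which for $p_g>0$ states that $\SW(K-d)=(-1)^{\chi(\O_S)}\SW(d)$.
\end{proof}

A component with $r_i=1$ for all $i\in I$ is a product of flag bundles over a relative moduli stack of stable flagged sheaves $E_0$, with base $\prod Y^\pm_{d_i,n_i}$. It is proper by Proposition~\ref{PropProper}. Together with Proposition~\ref{PropVanishing}, this shows that \eqref{EqDef} is defined.

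\section{The integrals}\label{SecIntegrals}

We prove Theorems~\ref{ResultA} and \ref{ResultB} together with the following statement about $N=0$, by induction on $r$.
\begin{itemize}
\item[$(*_r)$] For $\gamma$ of rank $r$ and $m\gg0$, the number $\int_{[M_\gamma]}\Phi$ is independent of $H$, $m$ and $a$, and depends on $L$ only through $c_1(L)$. For every line bundle $A$ we have $\int_{[M_{\gamma\otimes A}]}\Phi(E)=\int_{[M_\gamma]}\Phi(E\otimes A)$.
\end{itemize}
Only finitely many descendents matter for a given $\gamma$, so the bound on $m$ can be taken independent of $\Phi$. The statement $(*_1)$ holds because $\P$ is then a flag bundle over a Hilbert scheme.

\begin{proposition}\label{PropSum}
Assume $(*_{r'})$ for all $r'<r$. Then the formula of Theorem~\ref{ResultB} holds for $m\gg0$, if the term $Z^\emptyset_\gamma$ is computed with the same $H$, $m$ and $a$ as $Z_\gamma$.
\end{proposition}
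\begin{proof}
By \eqref{EqTangent} and \eqref{EqSqrt}, the moving part of $T_\fl$ cancels in \eqref{EqDef}. On each component the integrand is therefore
\[\frac{\Phi(E)}{e(\mathsf N)}\prod_{i\in I\cup\{0\}}e(T_{\fl,i})\,,\]
where $T_{\fl,i}$ is the tangent bundle along the $i$-th flag, and $\mathsf N$ is formed from the universal sheaf as in Section~\ref{SecIntroFixed}. For $I=\emptyset$ this gives $Z^\emptyset_\gamma$.

Let $I\neq\emptyset$. By Proposition~\ref{PropVanishing} we may assume that $r_i=1$ for $i\in I$, so $|I|<r$. By Lemma~\ref{LemDuality} and Bogomolov's inequality, only finitely many tuples $(d_i,n_i)$ need to be considered. Increase $m$ so that all rank one sheaves and all semistable sheaves $E_0$ with these invariants are $m$-regular.

Fix such a tuple and a partition $\Sigma$. By Corollary~\ref{CorDichotomy}, exactly one decomposition $I=I^+\sqcup I^-$ is allowed. The corresponding component has no stability condition left, other than the stability of $E_0$. Up to the sign in Proposition~\ref{PropVanishing}, its class is the virtual pull-back of $\prod[Y^\pm_{d_i,n_i}]^\vir$.

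The relative moduli stack of $E_0$ and the flag bundles are pulled back from the product of the ambient spaces $S^{[n_i]}\times S_{d_i}$ or $S^{[n_i]}\times S_{K-d_i}$, and so is the integrand. Virtual pull-back commutes with proper push-forward \cite{Man}. So Lemma~\ref{LemDuality} lets us replace the $i$-th factor, including its sign, by
\[c_{n_i}(\mathcal M_i^{[n_i]})\cap([S^{[n_i]}]\times z_i)\,,\qquad\deg z_i=\SW(d_i)\,.\]

Over a point of $\prod z_i$ the determinant of $E_0$ is constant, and the universal sheaf is $\EE$. The flags with $i\in I$ integrate to $\prod_I\nu_i!$. By Grothendieck--Riemann--Roch, the rest of the integrand is a combination of descendents of $\mathcal E_0$ and classes on $\prod S^{[n_i]}$. By $(*_{r_0})$, integration over the flagged sheaves $E_0$ gives $\nu_0!\int_{[M_{\gamma_0}]}$, whatever the point of $\prod z_i$ and the subset $\Sigma_0$.

Hence the component contributes $\nu_0!\prod_I\nu_i!/\nu!$ times the corresponding term of \eqref{EqZI}, regardless of $I^\pm$. There are $\nu!/(\nu_0!\prod_I\nu_i!)$ partitions $\Sigma$, and the proposition follows.
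\end{proof}

We note a consequence of $(*_{r-|I|})$ and \eqref{EqZI}, which we call \emph{covariance}. The term $Z^I_\gamma(\Phi)$ does not change if we twist $\gamma$ and all $L_j$ by a line bundle $A$, and replace $\Phi(E)$ by $\Phi(E\otimes A^{-1})$.

\begin{proof}[Proof of Theorems~\ref{ResultA} and \ref{ResultB}]
Let $r\geq2$ and assume $(*_{r'})$ for $r'<r$. To prove $(*_r)$, we may take $\Phi$ of degree $\chi(\O_S)-\chi(E,E)$. Call a line bundle $A$ \emph{good} if $\chi(A,\gamma)>0$. For good $A$, consider the theory with $N=1$ and $L_1=A$, and put
\[R_A=-(-t_1)^{\chi(A,\gamma)}\,Z^{\{1\}}_\gamma(\Phi)\ \in\ \QQ\,.\]
By induction this number is covariant, is independent of $H$, $m$ and $a$, and depends on $L$ only through $c_1(L)$.

Suppose that $A=H^{-k}$ is good, with $k\in\ZZ$. Twisting by $H$ preserves stability and shifts $m$. So Proposition~\ref{PropProper} applies to $L_1=A$, and by the localisation formula $Z_\gamma(\Phi)$ is a polynomial in $t_1$. Its degree is $-\chi(A,\gamma)<0$, so it vanishes. Since $Z^\emptyset_\gamma(\Phi)=(-t_1)^{-\chi(A,\gamma)}\int_{[M_\gamma]}\Phi$, Proposition~\ref{PropSum} gives
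\begin{equation}\label{EqRecursion}
\int_{[M_\gamma]}\Phi=R_A\qquad\text{for }m\gg0\,.
\end{equation}

In particular $R_{\O_S}=R_{H^{-1}}$ whenever both bundles are good. This holds for every $\gamma$ and every ample $H$. By covariance, $R_A=R_{A'}$ whenever $A$ and $A'$ are good and $A\otimes A'^{-1}$ is ample. Any two good bundles can be compared in this way with a sufficiently negative third one. So $R_A$ is independent of the good bundle $A$. Now \eqref{EqRecursion} and covariance give $(*_r)$.

Proposition~\ref{PropSum} then proves Theorem~\ref{ResultB}, and with it the independence statements of Theorem~\ref{ResultA}.

Finally, let $N=1$ and $L_1=\O_S$, and suppose that all semistable monopoles are stable. Then $\P$ is the full flag bundle over the moduli stack of \cite{KMT}. Over each fixed component of that stack, $\P^T$ is a union of products of flag bundles, with fibres of total Euler characteristic $\nu!$. Integrating along the fibres turns \eqref{EqDef} into the localisation formula for their invariant.
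\end{proof}

\begin{corollary}\label{CorOneSpinor}
For $N=1$, $r\geq2$ and any $L_1$, we have $Z^\emptyset_\gamma(\Phi)+Z^{\{1\}}_\gamma(\Phi)\in\QQ[t_1]$.
\end{corollary}
\begin{proof}
By covariance we may take $L_1=\O_S$. Then $\P$ is proper.
\end{proof}

\begin{remark}
Here is a check on the normalisations. Let $S$ be a K3 surface whose Picard group is generated by an ample $L$ with $L^2=4s-2$. Take $\gamma=(2,L,s+1)$, $N=1$ and $L_1=\O_S$, so that $\vd=s+2$. There is a unique stable sheaf of type $\gamma$, and $Z^\emptyset_\gamma(1)=\frac12(-t_1)^{-s-2}$. In $Z^{\{1\}}_\gamma(1)$ only $d_1=0$ and $n_1=0$ contribute. By \cite{MOP} we have $\int_{S^{[n]}}s_{2n}(L^{[n]})=2^n\binom{L^2/2-2n+2}{n}$. For $n=s+1$ this gives $Z^{\{1\}}_\gamma(1)=(2t_1)^{-s-2}(-2)^{s+1}$, and the two terms cancel.
\end{remark}

\section{Poles}

Let $r\geq2$. The denominators of $Z^I_\gamma$ are products of the weights of $\mathsf N$. Up to sign these are $t_i-t_j$ with $i\in I$ and $j\neq i$, and $t_j-t^I_0$ with $j$ arbitrary. For $j\notin J$ and $|J|<r$ put
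\[\ell_{J,j}=(r-|J|)\,t_j+\sum_{i\in J}t_i\,.\]
Then $t_j-t_0^I$ is proportional to $\ell_{I\setminus\{j\},j}$. So the possible poles of $Z_\gamma$ are of three kinds.
\begin{enumerate}[(1)]
\item The hyperplane $\ell_{J,j}=0$ with $|J|\leq r-2$. It determines $(J,j)$, and only $Z^J_\gamma$ and $Z_\gamma^{J\cup\{j\}}$ can have a pole along it.
\item The hyperplane $t_i=t_j$. Only the $Z^I_\gamma$ with $i\in I$ or $j\in I$ can have a pole along it.
\item The hyperplane $t_B=0$ with $|B|=r$. Only the $Z_\gamma^{B\setminus\{j\}}$ with $j\in B$ can have a pole along it.
\end{enumerate}
In each case we will recognise the singular terms as the localisation formula on a smaller space. For (1) this is the theory with one spinor. For (2) and (3) we use the following three spaces, in which all sheaves are torsion-free with fixed Chern classes.
\begin{itemize}
\item $\Q_1$ parametrises a rank one sheaf $A$ with maps $\alpha_k\colon L_k\to A$ and $\beta_k\colon A\to L_k\otimes K$ for $k=i,j$, such that $\beta_i\alpha_i+\beta_j\alpha_j=0$ and $(\alpha_i,\alpha_j)\neq0$.
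\item $\Q_2$ parametrises a rank two sheaf $A$ with an injection $L_i\oplus L_j\to A$.
\item $\Q_3$ parametrises rank one sheaves $(A_i)_{i\in B}$ with an isomorphism $L\cong\bigotimes\det A_i$ and maps $\alpha_i\colon L_i\to A_i$ and $\beta_i\colon A_i\to L_i\otimes K$. We require that $\beta_i\alpha_i\in H^0(K)$ is independent of $i$, and that there is no pair $i<k$ with $\alpha_i=0=\beta_k$.
\end{itemize}
Each of them is open in the $(-2)$-shifted cotangent bundle of the stack of the same data without the maps $\beta$, and we orient it accordingly. For $\Q_2$ the cotangent fibres are zero, because $\alpha$ is injective. Let $\CC^*$ act by scaling one of the line bundles $L_k$ involved, with equivariant parameter $u$.

\begin{lemma}\label{LemAuxiliary}
Put
\begin{gather*}
W_1=H^0(L_i^{-1}L_jK)\oplus H^0(L_j^{-1}L_iK)\,,\qquad W_2=0\,,\\
W_3=H^0(LL_B^{-1})\oplus H^0(L^{-1}L_BK^r)\,.
\end{gather*}
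For $s=1,2,3$, the localised integral of an equivariant class over $[\Q_s]^\vir$ lies in $u^{-\dim W_s}\,\QQ[u]$.
\end{lemma}
\begin{proof}
We show that $\Q_s$ is quasi-projective with a proper equivariant map to $W_s$, where $\CC^*$ acts on $W_s$ with non-zero weights. This suffices, because the equivariant Borel--Moore homology of $W_s$ is $\QQ[u]\cdot[W_s]$, and the localised integral of $[W_s]$ is $1/e(W_s)$.

The space $\Q_2$ is a moduli space of limit stable pairs, and is projective by \cite{Lin}. For the other two spaces we use the maps $(\beta_j\alpha_i,\beta_i\alpha_j)$ and $(\prod\alpha_i,\prod\beta_i)$.

Let $Y$ be the projective scheme of isomorphism classes of the rank one sheaves involved, subject to the determinant condition in the case of $\Q_3$. The fields satisfying the equations form a cone $C\to Y$. The automorphism torus $\mathsf G$ of the sheaves acts on $C$. For $\Q_1$ it is $\CC^*$, and for $\Q_3$ it is the diagonal torus of $SL_r$. Then $\Q_s$ is a geometric invariant theory quotient of $C$ with trivial stabilisers. For $\Q_1$ this is clear. For $\Q_3$, the cocharacters for which a point has a limit are generated by the $e_k-e_i$ with $\alpha_i=0=\beta_k$, so our condition is stability for a character with strictly monotone entries.

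Thus $\Q_s$ is projective over the affine quotient $C/\!/\mathsf G$, which is a cone over $Y$. This cone is finite over $Y\times W_s$, provided that all invariants of positive degree vanish over $0\in W_s$. We check this using the fact that a product of non-zero sections on $S$ is non-zero.

For $\Q_1$, the invariants are generated by products of a coordinate of some $\alpha$ with a coordinate of some $\beta$. Over $0$ we have $(\beta_i\alpha_i)^2=-(\beta_j\alpha_i)(\beta_i\alpha_j)=0$. So all four products $\beta_k\alpha_l$ vanish, and with them all these invariants.

For $\Q_3$, the generators are the coordinates of $\alpha_i\otimes\beta_i$, of $\bigotimes\alpha_i$ and of $\bigotimes\beta_i$. Over $0$ the last two vanish. Then $(\beta_i\alpha_i)^r=\prod\alpha_k\prod\beta_k=0$, so the first vanish as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ResultC}]
Fix one of the hyperplanes, with equation $u=0$. Complete $u$ to linear coordinates $(u,y)$ on the Lie algebra of $T$, and expand all rational functions in $\QQ(y)(\!(u)\!)$.

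We will use the following observation. Let $W$ be a $K$-theory class that is equivariant for the parameter $u$, and let $x$ be a non-zero linear form in $y$ plus an equivariant class of degree one. Then
\begin{equation}\label{EqExpand}
\sum_kc_k(W)\,x^{\rk W-k}
\end{equation}
is an invertible formal series of equivariant classes with coefficients in $\QQ(y)$. On a fixed locus it converges $u$-adically to the Euler class of $W$ twisted by $x$. So the factors of $e(\mathsf N)^{-1}$ whose weights do not vanish on the hyperplane can be treated as insertions. By Grothendieck--Riemann--Roch they are series of descendents.

\emph{Case} (1). Take $u=t_j-t_0^J$ and $y=(t_k)_{k\neq j}$, and fix $(d_i,n_i)_{i\in J}$. Write
\[\EE=E'\otimes\t_0^J\ \oplus\ \bigoplus_{i\in J}L_i\otimes M_i\otimes\mathcal I_i\otimes\t_i\,,\]
where $E'$ has rank $\rho=r-|J|\geq2$. Regard $E'$ as the sheaf of the theory with the single line bundle $L_j$ and parameter $u$. In the first term of Corollary~\ref{CorOneSpinor} it has weight zero. In the second it has weights $u$ and $-u/(\rho-1)$, and adding $t_0^J$ turns these into $t_j$ and $t_0^{J\cup\{j\}}$.

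In both terms, the part of $\mathsf N$ with weights proportional to $u$ is the normal class of that theory. Expand the other factors by \eqref{EqExpand} and integrate over $\prod_JS^{[n_i]}$. This gives a single series of descendents of $E'$, with coefficients in $\QQ(y)[u]$. The given parts of $Z^J_\gamma$ and $Z_\gamma^{J\cup\{j\}}$ are the two terms of Corollary~\ref{CorOneSpinor} for this insertion. Their sum therefore has no pole at $u=0$.

\emph{Case} (2). Take $u=t_j-t_i$ and $y=(t_k)_{k\neq j}$. Fix a set $J$ containing neither $i$ nor $j$, and fix $(d_k,n_k)_{k\in J}$. Write
\[\EE=A\otimes\t_i\ \oplus\ \mathcal E_0\otimes\t_0\ \oplus\ \bigoplus_{k\in J}L_k\otimes M_k\otimes\mathcal I_k\otimes\t_k\,,\]
and fix the Chern classes of $A$. Here we take
\[c_1(\t_0)=-\frac1{r_0}\Big(\sum_{k\in J}t_k+\rk(A)\,t_i+\ch_1(A)/[\mathrm{pt}]\Big)\,.\]
Expand the regular factors and integrate over $[M_{\gamma_0}]\times\prod_JS^{[n_k]}$. This gives a series of descendents of $A$.

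The fixed locus of $\Q_1$ consists of the two schemes $Y^+$ on which only $\alpha_i$, respectively only $\alpha_j$, is non-zero. By Lemma~\ref{LemDuality}, the integral of our series over $\Q_1$ is the given part of $Z_\gamma^{J\cup\{i\}}+Z_\gamma^{J\cup\{j\}}$. The fixed locus of $\Q_2$ consists of the products $Y^+\times Y^+$, so the integral over $\Q_2$ is the given part of $Z_\gamma^{J\cup\{i,j\}}$, when $|J|+2<r$. By Lemma~\ref{LemAuxiliary}, the order of the pole of $Z_\gamma$ is at most $\dim W_1$.

\emph{Case} (3). Take $u=t_B$, and let $y$ consist of all $t_k$ except the one with $k\in B$ that is used for the action on $\Q_3$. Write $\EE=\bigoplus_BA_i\otimes\bar\t_i$, where $c_1(\bar\t_i)$ is the value of $t_i$ at $u=0$.

At a fixed point of $\Q_3$ there is an index $j$ with $\alpha_j=\beta_j=0$, since otherwise $\bigotimes\det A_i$ would have weight $u$. The stability condition then gives $\alpha_i\neq0$ for $i<j$ and $\beta_i\neq0$ for $i>j$, and all other fields vanish. By Lemmas~\ref{LemLagrangian} and \ref{LemDuality}, these fixed loci contribute the terms of $Z_\gamma^{B\setminus\{j\}}$, with $A_j$ in the role of $E_0$. So $\sum_{j\in B}Z_\gamma^{B\setminus\{j\}}$ is a finite sum of integrals over spaces $\Q_3$, and its pole has order at most $\dim W_3$.

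These bounds are the multiplicities of the linear factors of $\mathsf d$, so $\mathsf d\cdot Z_\gamma(\Phi)$ is a polynomial. For homogeneous $\Phi$ it has degree $\deg\mathsf d+\deg\Phi-\vd$, and it vanishes when this number is negative. If $N<2r$, this happens for all large $c_2$, by \eqref{EqVd}. For $c_2\ll0$ every term of \eqref{EqZI} vanishes by Bogomolov's inequality.
\end{proof}

\end{document}
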